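# On the fractal dimension of the convergence basins in the Sitnikov problem with non-spherical primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the boundary of the Newton–Raphson (NR) basins of convergence in the circular Sitnikov problem with spheroidal primaries. Earlier computations detected a fractal boundary, by the "log 2 criterion", for oblateness $0.65<A<0.78$. We prove that the dimension of the boundary exceeds a fixed constant greater than 1 for every real $A$. We also prove that the dimension is not a continuous function of $A$. It jumps at an explicit algebraic number $A_*\approx0.6627$ and at infinitely many other values. The jumps accumulate on a Cantor set which contains the critical value $5/6$. Near every point of this set there are intervals on which the dimension exceeds $1.49781$. The results hold for the Hausdorff dimension, the box (uncertainty) dimension and the dimension defined by the basin entropy.

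## 1 Introduction

The motion of a test particle along the axis of two equal primaries goes back to MacMillan [1] and Sitnikov [2]. When the primaries are spheroids, the equilibria are the roots of a quintic which depends on the oblateness $A$. The NR basins of these roots in the complex plane were examined by Douskos et al. [3] and by Zotos et al. [4] (hereafter Paper I).

Zotos, Suraj, Aggarwal and Mittal [5] (hereafter Paper II) scanned the range $-0.5\le A\le1$ and computed the uncertainty dimension [6] and the basin entropy [7]. They found the highest fractality near $A=0.7$ and the lowest near the critical values $-1/18$, $0$ and $5/6$. Their sufficient test for fractality succeeded only for $0.65<A<0.78$. All these measurements use a fixed resolution. Our aim is to prove statements about the dimension itself.

The closest rigorous work belongs to complex dynamics. Przytycki [8] showed that a simply connected attracting basin has, with known exceptions, a boundary of dimension above 1 (see also [9] for connected Julia sets). Douady, Sentenac and Zinsmeister [10] proved that the dimension of the Julia set of $\zeta^2+t$ is discontinuous at $t=1/4$. For real $t$, Levin and Zinsmeister [11] obtained dimensions above $4/3$, and Dudko, Gorbovickis and Tucker [12] raised this bound to $1.49781$. Dobbs, Graczyk and Mihalache [13] used renormalization to reproduce such dimensions near $t=-2$.

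These results do not apply directly to the Sitnikov family. It has three pairs of free critical points but only one real parameter, and its degree drops at the critical values of $A$. The main difficulty occurs near $A=5/6$, where two critical orbits bifurcate together and have to be separated.

The article is arranged as follows. Section 2 presents the model and the known results that we use. Section 3 states and proves the theorem. Section 4 lists the conclusions.

## 2 Mathematical formulation of the system

For two equal primaries with common oblateness $A$, the vertical motion obeys

$$\ddot z=-\frac z{r^3}-\frac{9Az}{2r^5}+\frac{15Az^3}{2r^7},\qquad r^2=z^2+\tfrac14. \tag{1}$$

We put $a=6A$, $w=2z$, $u=w^2$, and

$$\begin{aligned}
Q&=(1+u)^2+a(3-2u), & H&=(1+u)^2(2u-1)-a(8u^2-24u+3),\\
G&=3(1+u)^2+5a(5-2u), & E&=3(1+u)^2(2u-3)-5a(8u^2-40u+15).
\end{aligned}$$

The right-hand side of (1) equals $-4wQ/(1+u)^{7/2}$. The NR scheme of Papers I and II becomes the odd rational map

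$$N_a(w)=\frac{w^3G}{H}=w+\frac{w(1+u)Q}{H}. \tag{2}$$

Its derivatives are

$$N_a'=\frac{uQE}{H^2},\qquad \frac{\partial N_a}{\partial a}=\frac{4w^3(u-4)(1+u)^3}{H^2}. \tag{3}$$

We have $H(0)=-1-3a$, $H(-1)=-35a$ and

$$H=(6u-1)Q-2u(1+u)\,dQ/du. \tag{4}$$

The discriminant of $Q$ is $4a(a-5)$. Hence $N_a$ has degree 7, except at $a=-1/3,\,0,\,5$, where we cancel the common factor in (2).

The roots are attracting fixed points. So is $\infty$, because $N_a(w)\sim3w/2$. We say that a point *escapes* if it is attracted to $\infty$. The boundary of each basin is the Julia set $J_a$, which is compact in $\mathbb C$. For this and other basic facts of iteration theory we refer to [14]. In particular, the immediate basin of an attracting or parabolic cycle contains a critical point.

The symmetry is removed by the map $T_a(w^2)=N_a(w)^2$, which satisfies

$$T_a(u)-u=\frac{u(1+u)QZ}{H^2},\qquad Z=2H+(1+u)Q=(1+u)^2(5u-1)-a(18u^2-49u+3). \tag{5}$$

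Since $0,\infty\notin J_a$, passing from $N_a$ to $T_a$ changes none of the Hausdorff, box or hyperbolic dimensions considered below.

**Indicators of fractality.** Divide a fixed square containing $J_a$ into boxes of side $\sigma$. Use one colour for each root, one for $\infty$, and one for all remaining points. The basin entropy $S_b(\sigma)$ is the mean over the boxes of $-\sum p_j\log p_j$, where the $p_j$ are the area fractions of the colours [7]. We let $D(A)$ denote any one of the following:

- the Hausdorff dimension of $J_{6A}$;
- its lower or upper box dimension, which is the quantity estimated by the uncertainty dimension;
- the lower or upper limit of $2-\log S_b(\sigma)/\log\sigma$ as $\sigma\to0$.

A compact set $X\subset\mathbb C$ is *hyperbolic* for a map $f$, holomorphic near $X$, if $f(X)\subset X$ and $|(f^k)'|>1$ on $X$ for some $k$. The *hyperbolic dimension* $h(f)$ of a rational map is the supremum of $\dim_HX$ over such sets. These sets lie in the Julia set $J(f)$, and $h(f^p)=h(f)$.

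**Known results.** We use the following five facts.

**(F1)** [15, §§1–2] If $X$ is hyperbolic for $f$, and holomorphic maps $f_n$ converge to $f$ uniformly near $X$, then $f_n$ has hyperbolic sets $X_n$ with $\dim_HX_n\to\dim_HX$.

**(F2)** [8] If an attracting fixed point of a rational map $f$ has a simply connected immediate basin, then $h(f)>1$, unless $f$ is conjugate to a finite Blaschke product or is a two-to-one factor of one.

**(F3)** Suppose that $f$ has a parabolic point and no critical point in $J(f)$, and put $\delta=\dim_HJ(f)$. Then the box dimension of $J(f)$ exists and equals $\delta$ [16]. Moreover [17, §6], for every $x$, in the spherical metric,

$$\sum_{k\ge1}\ \sum_{f^k(y)=x}|(f^k)'(y)|^{-\delta}=\infty .$$

**(F4)** (Lavaurs; see [18, 19].) Let $f$ have a fixed point with $f'=1$, $f''\neq0$ and basin $B$. Let $f_n\to f$ have fixed points tending to it, with multipliers $e^{2\pi i\alpha_n}$, where $\operatorname{Re}(1/\alpha_n)\to+\infty$ and $\operatorname{Im}(1/\alpha_n)$ is bounded. Then, along a subsequence, there are integers $k_n$ such that
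$$f_n^{k_n}\to g=\Psi\circ(\Phi+\text{const})$$
locally uniformly in $B$. Here the Fatou coordinate $\Phi:B\to\mathbb C$ is open and onto, $\Phi\circ f=\Phi+1$, and $\Psi$ is a non-constant meromorphic function on $\mathbb C$.

**(F5)** [12, Theorem 1.1] The Feigenbaum polynomial has hyperbolic dimension above $1.49781$. Therefore

$$\delta_{\mathbb R}:=\sup_{t\in\mathbb R}h(\zeta^2+t)>1.49781 .$$

The proof of (F5) is computer-assisted. The decimal inequalities in our own proofs can be checked by direct substitution.

## 3 Analytical results on the basins of convergence

Define

$$a_*=\min_{u\ge4}\frac{(1+u)^2(5u-1)}{18u^2-49u+3},\qquad A_*=\frac{a_*}6\approx0.6627. \tag{6}$$

The minimum is attained at the real root $u_*\approx6.224$ of $9u^3-58u^2+13u-4$. We call $A_0$ a *jump point* if one of the one-sided lower limits of $D$ at $A_0$ is strictly greater than $D(A_0)$.

**Theorem.** *For each of the indicators $D$ the following statements hold.*

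1. *There is $\gamma>0$ such that $D(A)\ge1+\gamma$ for every real $A$.*
2. *$A_*$ is a jump point: $\liminf_{A\uparrow A_*}D(A)>D(A_*)$.*
3. *There is a Cantor set $\mathcal C\subset[A_*,5/6]$, containing $5/6$ and meeting $(A_*,2/3)$, with the following property. Every neighbourhood of every point of $\mathcal C$ contains infinitely many jump points and, for each $\tau<\delta_{\mathbb R}$, an interval on which $D>\tau$. In particular, one may take $\tau=1.49781$.*

### 3.1 Fractality for all values of the oblateness

**Lemma 1.** $\inf_{a\in\mathbb R}h(N_a)>1$.

*Proof.* We first add two limiting maps to the family. As $a\to\pm\infty$,

$$N_a\to N_\infty=\frac{5w^3(2u-5)}{8u^2-24u+3}.$$

As $a\to0$, put $w=i(1+\omega x)$ with $\omega^2=-5a/4$. Then $Q=4\omega^2(x^2-1)+O(\omega^3)$ and $H=4\omega^2(7-3x^2)+O(\omega^3)$. In the coordinate $x$, the map $N_a$ therefore tends to

$$\widetilde N(x)=\frac{x(9-5x^2)}{7-3x^2}.$$

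Both limits are locally uniform in $\mathbb C$ away from the poles.

We claim that each of the maps $N_a$, $N_\infty$, $\widetilde N$ has an attracting fixed point whose immediate basin contains only one critical point. All these maps are odd. For each of them $\infty$ is attracting and not critical, so its immediate basin contains a pair $\pm c$ of non-fixed critical points.

- For $a\ne-1/3,0,5$, the critical points are the five roots and the zeros of $E(w^2)$. The latter form at most three pairs, and $\infty$ takes one. The other two cannot meet the basins of all three symmetry classes of roots.
- For $N_\infty$, the fixed critical points are $0$ and $\pm\sqrt{3/2}$. There are two further pairs, and the same count applies.
- For $N_0=3w^3/(2u-1)$ and for $\widetilde N$, the only non-fixed critical pair escapes. We take the basin of $0$ and of $1$, respectively.
- For $a=5$, the attracting points $\pm2$ are not critical. Either the immediate basin of $2$ contains exactly one critical point, or $\pm2$ take both remaining pairs. In the second case we take the basin of $0$.
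- For $a=-1/3$, we have
$$\frac{N_a(w)}w=1+\frac{(1+u)(3u+8)}{6u^2+17u-24},\qquad 3E=18u^3+49u^2-236u+48 .$$
The cubic has one zero above $2$ and one below $-4$. In these ranges of $u$ we have $N_a(w)/w>1$, so both pairs escape. The third pair is attracted to $0$, whose multiplier is $2/3$. We take the basin of $i\sqrt{8/3}$.

Such an immediate basin is simply connected. Indeed, it is the increasing union of the successive pull-backs of a small invariant disc, and a connected covering of a disc branched over at most one point is a disc.

Each of our maps has a superattracting fixed point as well as an attracting fixed point with non-zero multiplier. This excludes the exceptions in (F2), which have either one attractor or two with multipliers of equal modulus. Thus $h>1$ for all these maps.

Finally, suppose that $h(N_{a_n})\to1$. We may assume that $a_n\to a_0\in\mathbb R\cup\{\infty\}$ with $a_n\ne a_0$. If $a_0\neq0$, then $N_{a_n}\to N_{a_0}$ uniformly near $J(N_{a_0})$, because cancellation occurs only at attracting fixed points. This contradicts (F1). If $a_0=0$, we apply (F1) to $\widetilde N$ instead. ∎

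**Lemma 2.** *For each indicator, $h(N_{6A})\le D(A)\le\overline{\dim}_BJ_{6A}$.*

*Proof.* Only the entropy needs an argument. A box disjoint from $J_a$ has one colour, and every box has entropy at most $\log7$. This gives the upper bound.

Let $X$ be a hyperbolic set. We claim that there is $c>0$ such that, for all small $\sigma$ and all $x\in X$, some box within distance $\sigma$ of $x$ has entropy at least $c$.

If not, choose $x_n\in X$ and $\sigma_n\to0$ for which all these entropies tend to zero. By expansion and bounded distortion, suitable maps $\zeta\mapsto N_a^{k_n}(x_n+\sigma_n\zeta)$ converge along a subsequence to a univalent map $\chi$ of the unit disc, with $\chi(0)\in X$. We may assume that the rescaled grids also converge.

By Lemma 1, every non-empty relatively open subset of $J_a$ has dimension above 1. Hence $\chi^{-1}(J_a)$ contains a point off the limiting grid lines. The box containing this point contains two closed discs which $\chi$ sends into the basins of $0$ and $\infty$. The corresponding boxes thus have entropy bounded away from zero, a contradiction.

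For $\tau<\dim_HX$ and small $\sigma$, the claim provides at least $c'\sigma^{-\tau}$ boxes of entropy at least $c$. So $S_b(\sigma)\ge c''\sigma^{2-\tau}$. ∎

Lemmas 1 and 2 prove part 1 of the Theorem.

### 3.2 The dynamics on the real axis

Let $3.95\le a<5$. Then $Q>0$ on $\mathbb R$, while $H(0)<0<H(1/4)$ and $H(4)>0>H(6)$. So $N_a$ has three positive poles,

$$p_1<\tfrac12,\qquad 2<p_2<\sqrt6<p_3 .$$

By (2), $N_a$ tends to $+\infty$ at both ends of $(p_1,p_2)$ and of $(p_3,\infty)$, and to $-\infty$ at both ends of $(p_2,p_3)$. Since $E$ is cubic, each of these intervals contains exactly one critical point, and it is simple. We denote these points by $c_1<c_2<c_3$.

From $E(1/4)<0<E(1)$ we get $1/2<c_1<1$. Every $w>p_3$ escapes, because $N_a(w)>w$ there. In particular, $c_3$ escapes. Apart from $c_1^2,c_2^2,c_3^2$, all critical points of $T_a$ are mapped to attracting fixed points.

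Substituting $u=6$ in (6) gives $a_*\le1421/357<4$. For $a=3.95$ and $u\ge4$,

$$Z=5u(u-6.21)^2+3.7295u-12.85>0,$$

so $a_*>3.95$.

By (5), $Z>0$ wherever $u\ge0$ and $H\ge0$. Also $Z(0)<0$. Hence for $a_*<a<5$ the cubic $Z$ has three simple zeros. One is $q^2$, with $0<q<p_1$. The other two lie in $(p_2^2,p_3^2)$, and we call the larger one $\beta^2$. By (5), $q^2$ and $\beta^2$ are fixed points of $T_a$ with multipliers greater than 1.

The function $|N_a|$ increases from $q$ to $\infty$ on $(q,p_1)$. Thus $c_1^2$ and $c_2^2$ have real backward orbits, free of further critical points, which converge to $q^2$.

At $a=a_*$, the point $u_*$ is an exactly double zero of $Z$. It is therefore a fixed point with $T'=1$ and $T''\ne0$. For $a$ slightly below $a_*$ it splits into two non-real fixed points.

**Lemma 3.** *For $3.95\le a\le4$ the point $c_1$ escapes.*

*Proof.* By (3), $N_4\le N_a\le N_{3.95}$ on $[1/2,2]$. All these maps increase on $[1,2]$.

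For $a=4$, the signs of $E$ give $0.42<c_1^2<0.43$. On this range $w>0.648$, $Q\ge10.6049$ and $0<H<23.08$, so (2) yields $N_4(c_1)>1.07$. Also $N_{3.95}(0.65)<1.09$.

Since $c_1$ is the minimum point of $N_a$ on $(p_1,p_2)$, we obtain $N_a(c_1)\in[1.07,1.09]$ for all $a$ in question. We now evaluate $N_4$ at left endpoints and $N_{3.95}$ at right endpoints. The next three iterates lie in

$$[1.34,\,1.37],\qquad[1.60,\,1.64],\qquad[1.90,\,1.99].$$

Hence $N_a^5(c_1)\ge N_4(1.9)>2.67>\sqrt7$. For $u\ge7$ and $a\le4$ we have $Z\ge5u^3-63u^2+199u-13>0$. By (5), the orbit escapes. ∎

### 3.3 Small quadratic families

The next lemma is a real version of McMullen's construction of small Mandelbrot sets [20]. We include the proof, since the parameter must stay real.

**Lemma 4.** *Let $f_a$ be an analytic family of real rational maps, with a real simple critical point $c(a)$ and a real fixed point $v(a)$ of multiplier $\lambda(a)>1$. Assume that, for some $k$:*

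(a) *at $a=a_0$ we have $f^k(c)=v$ and $(f^k)''(c)\ne0$;*

(b) *$f_a^k(c(a))-v(a)$ changes sign at $a_0$;*

(c) *at $a=a_0$, the point $c$ has a real backward orbit, free of further critical points, converging to $v$.*

*Then there are real numbers $r_n\neq0$ and non-constant real affine functions $a_n(t)\to a_0$ such that, with $a=a_n(t)$,*

$$P_n(t,\zeta):=\frac{f_a^{k+n}(c(a)+r_n\zeta)-c(a)}{r_n}\longrightarrow\zeta^2+t$$

*locally uniformly in $\mathbb C^2$. For bounded $t$ and large $n$ we have $a_n(t)\ne a_0$.*

*Proof.* Let $L_a$ be the Poincaré function at $v(a)$, so that
$$L_a(0)=v(a),\qquad L_a'(0)=1,\qquad f_a(L_a(x))=L_a(\lambda(a)x).$$
It is real, meromorphic in $x$ and analytic in $a$. By (c), there is a real analytic function $x(a)\neq0$ with $L_a(x(a))=c(a)$ and $\ell:=L_{a_0}'(x(a_0))\ne0$.

Using the local inverse of $L_a$ at $0$, write

$$L_a^{-1}f_a^k(c(a)+\xi)=b(a)+\kappa(a)\xi^2+O(\xi^3).$$

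By (a), $\kappa_0:=\kappa(a_0)\neq0$. By (b), $b(a)\sim b_0(a-a_0)^\nu$ with $b_0\ne0$ and $\nu$ odd.

Put $\lambda_0=\lambda(a_0)$ and $a=a_0+s\lambda_0^{-n/\nu}$. Locally uniformly in complex $s$, we have $\lambda(a)^n/\lambda_0^n\to1$ and

$$e_n(s):=\lambda(a)^nb(a)-x(a)\longrightarrow e(s):=b_0s^\nu-x(a_0).$$

As $\nu$ is odd, $e$ has a simple real zero $s_0\ne0$. So $e_n$ has real zeros $s_n\to s_0$. Set

$$r_n=\frac1{\ell\kappa_0\lambda_0^n},\qquad s=s_n+\frac{r_nt}{\ell\,e'(s_0)} .$$

This defines $a_n(t)$, and gives

$$\lambda(a)^nL_a^{-1}f_a^k(c(a)+r_n\zeta)=x(a)+\frac{r_n}{\ell}\bigl(t+\zeta^2+o(1)\bigr).$$

Applying $L_a$ completes the proof. ∎

We call $a_0\in(a_*,5)$ *admissible* if two of the points $c_1,c_2,c_3$ escape, while the square of the third satisfies the hypotheses of Lemma 4 for some iterate of $T_a$.

**Lemma 5.** *There is an admissible parameter in $(a_*,4)$.*

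*Proof.* For $a_*\le a\le4$ the polynomial $G$ has no real zero. So $|N_a|=-N_a$ on $(p_2,p_3)$, with its only minimum at $c_2$. For $a>a_*$ the multiplier at $\beta^2$ is positive, so $\beta>c_2$. Let $\beta'\in(p_2,c_2)$ be the point with $|N_a(\beta')|=\beta$.

At $a=a_*$ we have $Z(c_2^2)>0$. Hence $|N_a(c_2)|>c_2>\beta'$ for $a$ slightly above $a_*$. At $a=4$ we have $H(4.5)=14>0$, and therefore

$$T_4(c_2^2)\le T_4(6)=\tfrac{216}{49}<4.5<p_2^2<\beta'^2 .$$

Thus the analytic function $|N_a(c_2)|-\beta'$ changes sign at some $a_0\in(a_*,4)$. This gives (a) and (b), with $c=c_2^2$, $v=\beta^2$ and $k=2$.

At $a_0$, the function $|N|$ maps $(c_2,\beta)$ increasingly onto $(\beta',\beta)$, and $|N(w)|<w$ there. This gives (c). Finally, $c_3$ escapes, and so does $c_1$ by Lemma 3. ∎

### 3.4 The vicinity of the critical value $A=5/6$

At $a=5$ the map is

$$N_5(w)=w+\frac{w(4-u)(1+u)}{29u-2u^2-4}. \tag{7}$$

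The points $c_1$ and $c_2$ continue analytically to $a=5$. The map $N_5$ increases on $[c_1,c_2]$. All orbits in this interval converge monotonically to the double root $w=2$, whose multiplier is $1/2$. Hence the limits

$$K_i=\lim_{n\to\infty}2^n\bigl(T_5^n(c_i^2)-4\bigr)=4\lim_{n\to\infty}2^n\bigl(N_5^n(c_i)-2\bigr),\qquad i=1,2,$$

exist and are non-zero.

**Lemma 6.** $32<|K_1/K_2|<64$.

*Proof.* The signs of $E=6u^3-197u^2+988u-384$ give $c_1^2\in(0.42,0.425)$ and $c_2^2\in(5.6,5.65)$. Bounding each factor of (7) on these intervals, we find $N_5(c_1)>1.06$ and $N_5(c_2)<2.12$. Since $c_1$ is a minimum and $c_2$ a maximum, we also have

$$N_5(c_1)\le N_5(0.65)<1.07,\qquad N_5(c_2)\ge N_5(2.4)>2.104 .$$

By monotonicity, the iterates $N_5^2(c_1),\dots,N_5^6(c_1)$ lie in

$$[1.308,1.32],\quad[1.512,1.53],\quad[1.676,1.70],\quad[1.799,1.82],\quad[1.88,1.90].$$

Next, (7) gives

$$\frac1{N_5(w)-2}=\frac2{w-2}+\Lambda(w),\qquad\Lambda(w)=\frac{4w^3+12w^2-3w-2}{28w^2-3w^4-2w^3-2w-4}.$$

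On $[1.88,2.12]$ the numerator increases and lies between $61$ and $83.7$. The denominator is concave and lies between $37.9$ and $41.2$. Thus $1.4<\Lambda<2.21$ there. Iteration gives

$$\lim_{n\to\infty}\frac{2^{-n}}{N_5^n(w)-2}=\frac1{w-2}+\sum_{j\ge0}2^{-j-1}\Lambda(N_5^j(w)).$$

Taking $w=N_5^6(c_1)$ and $w=N_5(c_2)$, we obtain
$$6.1<256/|K_1|<8.6,\qquad 9.7<8/K_2<11.9 .$$
The ratio of the second quantity to the first lies in $(1,2)$, as required. ∎

The two critical orbits therefore approach the double root out of step. This lets us make one of them escape while the other still bifurcates.

**Lemma 7.** *Admissible parameters accumulate at $a=5$.*

*Proof.* **Step 1: an angular coordinate.** We use the small parameter $\varepsilon=\sqrt{a(5-a)}$ and the coordinate $x=u-(a-1)$. Then $Q=x^2+\varepsilon^2$. Put $\eta=x+\varepsilon^2/x$, and note that $|\eta|\ge\max(|x|,2\varepsilon)$. By (2) and (4),

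$$T_a(u)=u\Bigl(1+\frac{(1+u)Q}{(6u-1)Q-4u(1+u)x}\Bigr)^2. \tag{8}$$

Since $Q=x\eta$, the image of $x$ is $\hat x=x-\eta/2+\eta^2R_0$, where $R_0(x,\eta,\varepsilon)$ is analytic near the origin.

We make the classical substitution $x=\varepsilon\cot\theta$, which turns the NR map of $x^2+\varepsilon^2$ into angle doubling. It gives $\eta=2\varepsilon/\sin2\theta$ and $x-\eta/2=\varepsilon\cot2\theta$. Therefore

$$\tan(\hat\theta-2\theta)=\frac{-4\varepsilon R_0}{1+4R_0(x-\eta/2)} .$$

So we may take $\hat\theta=2\theta+\varepsilon R(x,\eta,\varepsilon)$, with $R$ analytic near the origin.

Let the point depend on $\varepsilon$, and let a dot denote $d/d\varepsilon$. We have

$$\varepsilon\dot x=x-x\eta\,\dot\theta,\qquad\varepsilon\dot\eta=\eta-\eta^2\cos2\theta\;\dot\theta .$$

Consequently there is $\eta_0>0$ such that, whenever $|\eta|\le\eta_0$,

$$\hat\theta=2\theta+O(\varepsilon),\qquad\dot{\hat\theta}=\bigl(2+O(\eta^2)\bigr)\dot\theta+O(1). \tag{9}$$

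We fix $\eta_0<1$ so small that the factor multiplying $\dot\theta$ exceeds $1.9$.

**Step 2: the approach to the double root.** Let $\theta^i_n$ be the angle of $T_a^n(c_i^2)$, lifted by means of (9). We claim that

$$\frac{\theta_n^i}{2^n\varepsilon}\to\frac1{K_i},\qquad\frac{\dot\theta^i_n}{2^n}\to\frac1{K_i}\qquad(n\to\infty), \tag{10}$$

uniformly for $s=2^n\varepsilon$ in compact subsets of $(0,\infty)\setminus\pi K_i\mathbb Z$.

Fix a large $m$ and put $X_m=T_5^m(c_i^2)-4$. We start from $\theta_m=\arctan(\varepsilon/x_m)$. As $\varepsilon\to0$, both $\theta_m/\varepsilon$ and $\dot\theta_m$ tend to $1/X_m$. As long as (9) applies, it gives

$$\frac{\theta_j}{2^j\varepsilon}=\frac1{2^mX_m}+O(2^{-m}).$$

The number $s/K_i$ and its successive halves avoid $\pi\mathbb Z$. So for $m\le j<n$ this estimate implies $|\sin2\theta_j|\ge c\,2^j\varepsilon$, with $c>0$ independent of $m$. Hence $\eta_j=O(2^{-j})$, and by induction (9) applies for all $m\le j<n$.

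The second formula in (9) now reads

$$2^{-j-1}\dot\theta_{j+1}=\bigl(1+O(4^{-j})\bigr)2^{-j}\dot\theta_j+O(2^{-j}).$$

Thus $2^{-n}\dot\theta_n=1/(2^mX_m)+O(2^{-m})$. Letting $m\to\infty$ proves (10).

**Step 3: one orbit escapes.** If a number and its reciprocal are both dyadic rationals, its modulus is a power of 2. By Lemma 6, we can therefore write $\{i,l\}=\{1,2\}$ so that $\rho=K_i/K_l$ is not a dyadic rational.

For $x=\varepsilon^2y$, with $y$ bounded and away from $23/80$, formula (8) gives

$$T_a(u)\longrightarrow4\Bigl(1+\frac5{23-80y}\Bigr)^2\qquad(\varepsilon\to0). \tag{11}$$

For $y\in[0.25,0.28]$ this limit exceeds $28$, whereas $p_3^2$ tends to a number below $15$. Such points therefore escape when $\varepsilon$ is small.

By (10), there are $\varepsilon_n$ with $2^n\varepsilon_n\to\pi|K_i|/2$ at which $|\theta_n^i|=\pi/2$, that is, $x=0$. Near $\varepsilon_n$ there is a parameter interval $I_n$, of length comparable to $2^{-n}\varepsilon_n$, on which $y=\varepsilon^{-1}\cot\theta^i_n$ lies in $[0.25,0.28]$. Hence $c_i$ escapes throughout $I_n$.

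**Step 4: the other orbit bifurcates.** By (10), as $\varepsilon$ runs through $I_n$, the angle $\theta_n^l$ moves monotonically along an arc of length at least $c\,\varepsilon_n$. This arc tends to the point $\pm\pi\rho/2$.

Put $C=2/\eta_0$, and call the arcs of radius $C\varepsilon_n$ around the multiples of $\pi/2$ *forbidden*. Outside them $|\eta|\le\eta_0$. Since $|\dot\theta|$ is large, (9) shows that each step taken outside them preserves monotonicity and multiplies lengths by at least $3/2$.

Choose $L$ with $c\,(3/2)^L>24C$. Because $\rho$ is not dyadic, for large $n$ our arc avoids the forbidden arcs during the next $L$ steps. Its length then exceeds $24C\varepsilon_n$.

From then on, as long as it does not cover a whole forbidden arc, we discard the parameters for which the angle is forbidden. This removes at most $4C\varepsilon_n$ from the two ends. The length thus still grows by a factor of at least $5/4$ per step. So at some time $j$ the arc covers a whole forbidden arc. Since $x$ stays finite, $\theta$ is never a multiple of $\pi$. The covered arc is therefore centred at an odd multiple of $\pi/2$, and the coordinate $y$ of $T_a^j(c_l^2)$ takes all values in $[-1,1]$.

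By (11), the fixed point $q^2$ has a non-critical preimage, analytic in the parameter, whose coordinate $y$ tends to a point of $(23/80,\,28/80)$. The point $T_a^j(c_l^2)$ crosses this preimage. Hence $T_a^{j+1}(c_l^2)-q^2$ has a zero with a change of sign in $I_n$, which is condition (b).

The intermediate points of the orbit are not critical. The first few are close to the corresponding points for $a=5$, and the later ones are close to $u=4$, where $QE\neq0$. None of them is mapped to $0$ or $\infty$. This gives (a). Condition (c) was checked in Section 3.2. Since $c_i$ and $c_3$ escape, the parameter is admissible. ∎

### 3.5 The jump of the dimension

The following proposition extends the discontinuity found in [10] for $\zeta^2+1/4$. Its proof follows a principle known for Kleinian groups [21]: adding a generator to a system with a divergent Poincaré series raises the critical exponent.

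**Proposition 8.** *Let $f_a$ be an analytic family of real rational maps with an attracting fixed point at $\infty$. Suppose that $f=f_{a_0}$ has no critical point in $J(f)$, and has a real fixed point with $f'=1$ and $f''\ne0$. Suppose that this point splits into two non-real fixed points on one side of $a_0$. Then, from that side,*

$$\liminf_{a\to a_0}h(f_a)>\delta:=\dim_HJ(f).$$

*Proof.* It suffices to show that every sequence $a_n\to a_0$ from that side has a subsequence along which $\liminf h(f_{a_n})>\delta$.

Let $\lambda_n=e^{2\pi i\alpha_n}$ and $\bar\lambda_n$ be the multipliers of the two fixed points, with $\alpha_n\to0$ and $\operatorname{Re}\alpha_n\ge0$. The sum of their holomorphic indices is

$$2\operatorname{Re}\frac1{1-\lambda_n}=1-\frac1\pi\operatorname{Im}\frac1{\alpha_n}+o(1).$$

It converges to the index of the parabolic point. So $\operatorname{Im}(1/\alpha_n)$ is bounded, and (F4) gives a subsequence with $f_{a_n}^{k_n}\to g$ on the parabolic basin $B$. This basin is bounded, so we may use Euclidean derivatives on it.

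Every critical orbit of $f$ converges to a cycle, so the closure $\Pi$ of the postcritical set is countable. By Picard's theorem, $g$ omits at most two values. As $J(f)$ is uncountable, there is $x\in B\setminus\Pi$ with $g(x)\in J(f)$ and $g'(x)\neq0$.

Choose a disc $V\subset B\setminus\Pi$ around $x$ with $\operatorname{diam}\Phi(V)<1$. Then choose a disc $U$ around $g(x)$ and a univalent branch $\psi$ of $g^{-1}$, defined near $\overline U$, with $\psi(g(x))=x$ and $\psi(\overline U)\subset V$.

All inverse branches $\varphi$ of all iterates of $f$ are defined on $V$. Their images are pairwise disjoint. For branches of the same order this follows from $V\cap\Pi=\emptyset$, and for different orders it follows from $\Phi\circ f=\Phi+1$. The areas of these images are therefore summable. By Koebe's theorem, the maps $\varphi\circ\psi$ have uniformly bounded distortion on $\overline U$, and the diameters of their images tend to zero.

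Let $U'$ be the disc concentric with $U$ and of half its radius. Since $U'$ meets $J(f)$, we have $f^m(U')\supset\overline B$ for some $m$. So every iterated preimage of $x$ has a further $f^m$-preimage in $U'$. As $|(f^m)'|$ is bounded on $\overline B$, (F3) implies

$$\sum_{\varphi(x)\in U'}|\varphi'(x)|^\delta=\infty .$$

All but finitely many of these branches satisfy $\varphi\psi(\overline U)\subset U$. We can thus select finitely many such branches $\varphi_j$, of orders $m_j$, with

$$\sum_j\inf_{\overline U}|(\varphi_j\circ\psi)'|^\delta>1 .$$

The maps $\varphi_j\circ\psi$ send $\overline U$ to disjoint compact subsets of $U$. Their limit set $X$ is hyperbolic for the map which equals $g\circ f^{m_j}$ near the $j$-th image. By Bowen's formula [22], $\dim_HX>\delta$.

Near the $j$-th image, $f_{a_n}^{k_n+m_j}\to g\circ f^{m_j}$ uniformly. By (F1), these piecewise iterates have hyperbolic sets $X_n$ with $\dim_HX_n\to\dim_HX$. A finite union of forward images of $X_n$ is a hyperbolic set for $f_{a_n}$. Hence $\liminf h(f_{a_n})\ge\dim_HX>\delta$. ∎

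By Lemma 2 and (F3), whenever Proposition 8 applies to an iterate of $T_a$ at $a_0$, the value $a_0/6$ is a jump point for every indicator $D$.

### 3.6 Proof of parts 2 and 3 of the Theorem

At $a=a_*$ the points $c_1$ and $c_3$ escape. The parabolic point $u_*$ attracts a critical point of $T_{a_*}$, which can only be $c_2^2$. So the Julia set contains no critical point. By Section 3.2, Proposition 8 applies from the side $a<a_*$. This proves part 2.

Now let $a_0$ be admissible, and take the families $P_n(t,\zeta)\to\zeta^2+t$ of Lemma 4. The two escaping critical points still escape for all $a$ near $a_0$. For large $n$ we draw four conclusions.

1. Given $\tau<\delta_{\mathbb R}$, choose a real $t$ with $h(\zeta^2+t)>\tau$. By (F1), $h(T_a)>\tau$ at $a=a_n(t)$, and hence on an interval around it. By Lemma 2, $D>\tau$ on the corresponding interval of $A$.

2. The equations $\zeta^2+t=\zeta$, $2\zeta=1$ have the non-degenerate solution $(t,\zeta)=(1/4,1/2)$. So $P_n$ has a real fixed point of multiplier 1 at some real $t_n\to1/4$, with $\partial_\zeta^2P_n>0$ and $\partial_tP_n>0$ there. It splits into a non-real pair for $t>t_n$. The parabolic cycle attracts the one remaining critical point. By Proposition 8, $a_n(t_n)/6$ is a jump point.

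3. For $\zeta^2+t$, the second iterate of $0$ minus the positive fixed point equals $t^2+t-\frac12(1+\sqrt{1-4t})$. This function has a simple zero at $t=-2$. Hence $P_n$ satisfies (a) and (b) at some real $t_n'\to-2$. It satisfies (c) as well, since it is increasing and convex between $0$ and that fixed point, with $P_n(t_n',0)<0$. Thus $a_n(t_n')$ is admissible.

4. For small $|t|$, the critical point $0$ of $P_n$ tends to an attracting fixed point. These values of $t$ give an interval containing no admissible parameter.

All these parameters differ from $a_0$ and tend to $a_0$ as $n\to\infty$.

Let $\mathcal C$ be the closure of the set of numbers $a/6$ with $a$ admissible. It is compact. It is perfect by the third conclusion and nowhere dense by the fourth, so it is a Cantor set. It meets $(A_*,2/3)$ by Lemma 5 and contains $5/6$ by Lemma 7. The first two conclusions give the remaining assertions of part 3. ∎

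## 4 Concluding remarks

We have examined, in the limit of infinite resolution, how the oblateness affects the fractality of the NR basins studied in Papers I and II. The main outcomes are the following.

1. The common boundary of the basins is fractal for every real $A$, and not only for $0.65<A<0.78$. Its dimension stays bounded away from 1, even near the three critical values and as $A\to\pm\infty$.
2. The dimension is not a continuous function of $A$. It jumps at $A_*\approx0.6627$ and at infinitely many other values, all inside the range scanned in Paper II.
3. The dimension exceeds $1.49781$ on intervals inside $(A_*,2/3)$, close to the numerically observed peak. Any better lower bound for $\delta_{\mathbb R}$ carries over at once.
4. Jumps and intervals of dimension above $1.49781$ also occur arbitrarily close to $A=5/6$, where the computations at fixed resolution show a local minimum of the basin entropy.
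5. The same statements hold for the Hausdorff dimension, the box dimension and the dimension defined by the basin entropy.

Our proofs give no numerical value for $\gamma$ or for the sizes of the jumps. They also do not determine the supremum of $D$ over real $A$, or where it is approached.
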